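\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exs}[equation]{Examples}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent
{\bf (\theequation)\quad #1.}\quad}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ah}{\mathfrak a}
\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\ca}{\mathcal A}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Long Abelian ideals and the sums of their generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a complex simple Lie algebra $\g$ with two root lengths, and fix a
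Borel subalgebra $\be$. Each Abelian ideal of $\be$ is a sum of root spaces,
and it is called \emph{long} if all the roots involved are long. Denote by
$\Ab_l$ the set of long Abelian ideals, by $d\in\{2,3\}$ the ratio of the
squared root lengths, and by $a$ the number of long simple roots. The main
theorem of Panyushev's paper \cite{long} is the uniform formula
\[
   \#(\Ab_l)=d^{\,a}.
\]

The proof in \cite{long} goes through the affine Weyl group. It uses Peterson's
bijection between Abelian ideals and minuscule elements \cite{Ko}, and the
theorem of Cellini and Papi \cite{CP} that identifies minuscule elements with
the alcoves in the doubled fundamental alcove. These results turn $\#(\Ab_l)$
into a ratio of two volumes. The ratio is then evaluated using the fact, visible
in the tables, that the highest roots of a root system and of its dual have the
same coefficients up to order. Cellini, M\"oseneder Frajria and Papi \cite{CMP}
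later extended the enumeration to $\ZZ_2$-graded Lie algebras, again by means of
affine Weyl groups.

In this paper we give a direct bijective proof. Normalize the long roots to have
squared length $2$. Then the coroot lattice $Q^\vee$ contains $dQ$, where $Q$ is
the root lattice, and $Q^\vee/dQ\simeq(\ZZ/d\ZZ)^a$. We prove the following.

\smallskip
{\it Adding up the minimal roots of a long Abelian ideal gives a bijection
$\Ab_l\to Q^\vee/dQ$.}
\smallskip

\noindent
In other words, the coefficients of the long simple roots in this sum, taken
modulo $d$, determine the ideal and can be prescribed arbitrarily. The proof
uses only inner products of roots. It needs no affine Weyl group, no volumes, no
earlier result on Abelian ideals, and no classification. It is complete at the
end of Theorem~\ref{main}. Section~\ref{compl}, which the proof does not use,
recovers three companion results of \cite{long}: the volume formula, the
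description of long minuscule elements, and the link with the little adjoint
module.

The closest earlier construction is also Panyushev's. In \cite[Sect.\,2]{dyn} he
shows, by a calculation with intervals, that adding the minimal roots modulo $2$
parametrizes all Abelian ideals in type $\mathbf A$. In \cite[Sect.\,3]{dyn} he
obtains a different bijection from all Abelian ideals onto $Q^\vee/2Q^\vee$, in
every type, from the Peterson--Kostant theory. The orthogonality of the minimal
roots of an Abelian ideal is well known, see e.g.\ \cite[Sect.\,2]{orb}. Step (d)
below is the standard argument that a nonzero element of a root lattice is not a
minuscule weight.

\section{Notation and elementary facts}

\subs{Roots}
Let $\Delta$ be the root system of $\g$, spanning a Euclidean space $V$, with
Weyl group $W$, positive roots $\Delta^+$, simple roots $\Pi$, and height
function $\hgt$. The subscripts $l$ and $s$ select the long and the short roots.
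Their squared lengths are $2$ and $2/d$, so $\gamma^\vee=\gamma$ for long
$\gamma$ and $\mu^\vee=d\mu$ for short $\mu$. Thus $Q^\vee$ contains $\Delta_l$
and has the basis $\Pi_l\cup d\,\Pi_s$, while $dQ$ has the basis
$d\,\Pi_l\cup d\,\Pi_s$. Hence
\begin{equation}\label{index}
  Q^\vee/dQ\simeq(\ZZ/d\ZZ)^a,\quad\text{and this group is generated by }\Pi_l .
\end{equation}
We need three standard facts.

\smallskip\noindent
(R1) {\it Let $\gamma$ be a long root and $\beta\ne\pm\gamma$ any root. Then
$(\gamma,\beta)\in\{0,\pm1\}$. The sum $\gamma+\beta$ is a root exactly when
$(\gamma,\beta)=-1$, and then it has the same length as $\beta$.}
Indeed, $(\gamma,\beta)$ is an integer of absolute value less than $2$. If it is
$-1$, then $\gamma+\beta=s_\gamma(\beta)$. Otherwise $\gamma+\beta$ is too long
to be a root.

\smallskip\noindent
(R2) {\it Each long root $\gamma$ is a sum $\mu+\nu$ of short roots with
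$(\gamma,\mu)=(\gamma,\nu)=1$. In particular, $\Delta_s$ generates $Q$.}
Indeed, $\Delta_s$ spans the irreducible $W$-module $V$, so $(\gamma,\mu)=1$ for
some short $\mu$. Take $\nu=-s_\gamma(\mu)$.

\smallskip\noindent
(R3) {\it Let $R$ be $\Delta_l$, $\Delta_l^+$ or $\Delta_s$. If a vector is
written as a sum of as few elements of $R$ as possible, then any two summands
have non-negative inner product.}
Indeed, two roots of equal length with negative inner product add up to zero or
to a root of that length.

\subs{Ideals and their generators}
Let $\prec$ be the partial order on $\Delta^+$ generated by the relations
$\gamma\prec\gamma+\beta$, where $\gamma,\beta,\gamma+\beta\in\Delta^+$. An
\emph{ideal} is an upward closed subset of $\Delta^+$. It is \emph{Abelian} if no
two of its elements add up to a root. We identify an Abelian ideal of $\be$ with
its set of roots; the empty set is allowed. The minimal elements of an ideal $I$
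are its \emph{generators}. They form an antichain $\Gamma(I)$, and
$I\mapsto\Gamma(I)$ is a bijection from ideals to antichains.

\section{Long Abelian ideals and cosets of $dQ$}

Put
\[
   P=\{\gamma\in\Delta_l \mid (\gamma,\mu)\ge0\ \text{ for all }\mu\in\Delta_s^+\}.
\]
Note that a short root having positive inner product with an element of $P$ is
positive.

\begin{lem}\label{P}
We have $P\subset\Delta^+$, and the following hold for $\gamma,\gamma'\in P$.
\begin{itemize}
\item[(i)] $(\gamma,\gamma')\ge0$, with equality if $\gamma$ and $\gamma'$ are
incomparable.
\item[(ii)] If $(\gamma,\gamma')=0$, then no short root $\mu$ satisfies
$(\gamma,\mu)=(\gamma',\mu)=1$.
\item[(iii)] If $\beta\in\Delta^+$ and $\gamma+\beta\in\Delta$, then $\beta$ is
long and $\gamma+\beta\in P$.
\end{itemize}
The long Abelian ideals are exactly the ideals generated by antichains of $P$.
\end{lem}

\begin{proof}
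(i) Write $\gamma=\mu+\nu$ as in (R2). Both $\mu$ and $\nu$ are positive, so
$\gamma$ is positive and $(\gamma,\gamma')\ge0$. If $(\gamma,\gamma')>0$, then
$\gamma-\gamma'$ is zero or a root, so $\gamma$ and $\gamma'$ are comparable.

(ii) Otherwise the short root $\gamma-\mu$ has inner product $1$ with $\gamma$
and $-1$ with $\gamma'$. It would be both positive and negative.

(iii) By (R1), $(\gamma,\beta)=-1$. Hence $\beta$ is long, and so is
$\gamma+\beta$. Suppose $(\gamma+\beta,\mu)<0$ for some $\mu\in\Delta_s^+$. Then
$(\gamma,\mu)=0$ and $(\beta,\mu)=-1$. So $\beta+\mu\in\Delta_s^+$ and
$(\gamma,\beta+\mu)=-1$, which contradicts $\gamma\in P$.

By (i) and (iii), $P$ is a long Abelian ideal, and so is every ideal inside it.
If $\gamma\in\Delta_l^+\setminus P$, then $(\gamma,\mu)=-1$ for some
$\mu\in\Delta_s^+$, and every ideal containing $\gamma$ contains the short root
$\gamma+\mu$.
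\end{proof}

\begin{thm}\label{main}
The map
\[
   \Ab_l\longrightarrow Q^\vee/dQ,\qquad
   I\longmapsto\sum_{\gamma\in\Gamma(I)}\gamma\ \bmod dQ,
\]
is a bijection. In particular, $\#(\Ab_l)=d^{\,a}$.
\end{thm}

\begin{proof}
By Lemma~\ref{P}, we must show that each coset contains the sum of exactly one
antichain of $P$.

\smallskip\noindent
\emph{Existence.} By \eqref{index}, the coset contains a sum
$\gamma_1+\dots+\gamma_k$ of long roots, where $k\ge0$ and repetitions are
allowed. Choose such a sum with $k$ minimal and, subject to this, with
\[
   F=\sum_{i=1}^k 2^{-\hgt\gamma_i}
\]
minimal. We show that its terms are distinct and form an antichain of $P$.

(a) \emph{Each $\gamma_i$ lies in $P$.} Otherwise $(\gamma_i,\mu)=-1$ for some
$\mu\in\Delta_s^+$. Replacing $\gamma_i$ by $s_\mu(\gamma_i)=\gamma_i+d\mu$ keeps
the coset and lowers $F$.

(b) \emph{The $\gamma_i$ are pairwise orthogonal.} If not, we may assume
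$(\gamma_1,\gamma_2)>0$. By (R2) there is a short root $\mu$ with
$(\gamma_1,\mu)=(\gamma_2,\mu)=1$. Replacing $\gamma_1$ by
$s_\mu(\gamma_1)=\gamma_1-d\mu$ keeps both the coset and $k$, so (R3) gives
\[
   0\le(\gamma_1-d\mu,\gamma_2)=(\gamma_1,\gamma_2)-d .
\]
This forces $\gamma_1=\gamma_2$ and $d=2$. But then $\gamma_1+\gamma_2\in dQ$,
and both terms could be deleted.

(c) \emph{The $\gamma_i$ are pairwise incomparable.} Suppose
$\gamma_1\prec\gamma_2$. By Lemma~\ref{P}(iii), $\gamma_2-\gamma_1$ is a sum of
long positive roots. Its squared length is $4$, so by (R3) a shortest such sum
has exactly two terms, say $\gamma_2-\gamma_1=\ap+\beta$. Since
$(\gamma_1,\ap+\beta)=-2$ and all three roots are positive, we have
$(\gamma_1,\ap)=(\gamma_1,\beta)=-1$. Thus $\gamma_1+\ap$ and $\gamma_1+\beta$
are long roots with sum $\gamma_1+\gamma_2$. Using them in place of
$\gamma_1,\gamma_2$ lowers $F$ by
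\[
   2^{-\hgt\gamma_1}\,(1-2^{-\hgt\ap})(1-2^{-\hgt\beta})>0 ,
\]
a contradiction.

\smallskip\noindent
\emph{Uniqueness.} Let $\Gamma,\Gamma'$ be antichains of $P$ whose sums $z,z'$
are congruent modulo $dQ$. By Lemma~\ref{P}(i), each of them consists of pairwise
orthogonal roots.

(d) \emph{We have $z=z'$.} By Lemma~\ref{P}(ii), $(z,\mu)$ and $(z',\mu)$ lie in
$\{0,1\}$ for all $\mu\in\Delta_s^+$. So $|(z-z',\mu)|\le1$ for every short root
$\mu$. By (R2) we can write $z-z'=d(\mu_1+\dots+\mu_m)$ with short roots $\mu_i$
and $m$ minimal. If $m>0$, then (R3) gives $(z-z',\mu_1)\ge d(\mu_1,\mu_1)=2$.
Hence $m=0$.

(e) \emph{We have $\Gamma=\Gamma'$.} In this step, unprimed roots run over
$\Gamma$ and primed roots over $\Gamma'$. The numbers $(\gamma,\gamma')$ form a
non-negative matrix. Its row sums $(\gamma,z)$ and column sums $(z',\gamma')$ all
equal $2$. Therefore
$\sum_{\gamma,\gamma'}(\gamma,\gamma')(\gamma-\gamma')=2z-2z'=0$. Equal and
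incomparable pairs contribute nothing to this sum, so
\[
   u:=\sum_{\gamma'\prec\gamma}(\gamma,\gamma')(\gamma-\gamma')
     =\sum_{\beta\prec\beta'}(\beta,\beta')(\beta'-\beta).
\]
Let $\gamma'\prec\gamma$ and $\beta\prec\beta'$. If one of $\gamma,\gamma'$ were
equal or comparable to one of $\beta,\beta'$, we would get $\gamma'\prec\beta'$
or $\beta\prec\gamma$, which is impossible in antichains. So both
$\gamma,\gamma'$ are orthogonal to both $\beta,\beta'$. Pairing the two
expressions for $u$ gives $(u,u)=0$, so both sums vanish. Taking heights, we see
that $(\gamma,\gamma')=0$ whenever $\gamma\ne\gamma'$. As the matrix has no zero
row or column, $\Gamma=\Gamma'$.
\end{proof}

\begin{exs}
Simple roots are numbered as in \cite{long}.

1. For $\mathfrak{so}_{2p+1}$, we have $P=\{\esi_i+\esi_j\mid i<j\}$. An
antichain is a family of roots $\esi_{i_r}+\esi_{j_r}$ with
$i_1<\dots<i_k<j_k<\dots<j_1$. The group $Q^\vee/2Q$ consists of the $2^{p-1}$
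subsets of $\{1,\dots,p\}$ of even size, and the bijection takes an antichain to
its set of indices.

2. For $\mathfrak{sp}_{2p}$, we have $P=\{2\esi_1\}$, and there are two ideals.

3. For $\mathbf F_4$, the set $P$ is the chain
$\theta\succ\theta-\ap_4\succ\theta-\ap_4-\ap_3$, where
$\theta=2\ap_1+4\ap_2+3\ap_3+2\ap_4$. In order of size, the four ideals go to the
classes of $0,\ \ap_3,\ \ap_3+\ap_4,\ \ap_4$.

4. For $\mathbf G_2$, the set $P$ is the chain
$3\ap_1+2\ap_2\succ3\ap_1+\ap_2$. The three ideals go to the classes of
$0,\ 2\ap_2,\ \ap_2$.
\end{exs}

\section{Alcoves and the little adjoint module}\label{compl}

All statements in this section are from \cite{long}. Let $\theta$ and $\theta_s$
be the long and the short dominant root. Let $\ca$ and $\ca_s$ be the simplices
cut from the open dominant chamber by $(x,\theta)<1$ and by $(x,\theta_s)<1$,
respectively. In \cite{long}, the count of $\Ab_l$ is stated in the following
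form.

\begin{prop}
$\#(\Ab_l)=\vol(\ca_s)/\vol(\ca)=d^{\,a}$.
\end{prop}

\begin{proof}
The closure of $\ca$ is a fundamental domain for $\widehat W=W\ltimes Q^\vee$
\cite[Ch.\,4]{Hu}, so $\vol(\ca)=\vol(V/Q^\vee)/\#W$. Apply the same formula to
the root system $\frac1d\Delta^\vee$, which has Weyl group $W$, highest root
$\theta_s$ and coroot lattice $dQ$. This gives $\vol(\ca_s)=\vol(V/dQ)/\#W$. The
ratio is therefore $[Q^\vee:dQ]$, and Theorem~\ref{main} applies.
\end{proof}

Write $H_{\gamma,k}$ for the hyperplane $(x,\gamma)=k$, where
$\gamma\in\Delta^+$ and $k\in\ZZ$. An element $w\in\widehat W$ is
\emph{minuscule} if the hyperplanes of this form that separate $\ca$ from
$w^{-1}\ca$ are the $H_{\gamma,1}$, with $\gamma$ running over some set
$I_w\subset\Delta^+$. A simple reflection of $\widehat W$ is called short if its
mirror is orthogonal to a short root. The next argument is essentially that of
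\cite{long}.

\begin{prop}
For minuscule $w$, the following are equivalent: {\rm(1)} $I_w\subset\Delta_l$;
{\rm(2)} $w^{-1}\ca\subset\ca_s$; {\rm(3)} no reduced word for $w$ contains a
short simple reflection.
\end{prop}

\begin{proof}
A point $x\in w^{-1}\ca$ is dominant, and
$I_w=\{\gamma\in\Delta^+\mid(x,\gamma)>1\}$. The maximum of $(x,\mu)$ over short
roots $\mu$ is $(x,\theta_s)$, so (1) is equivalent to (2). The gallery of a
reduced word for $w^{-1}$ crosses exactly the separating hyperplanes
\cite[Ch.\,4]{Hu}. Each of them is $\widehat W$-conjugate to the mirror of the
corresponding letter, so (1) is equivalent to (3).
\end{proof}

Finally, let $d=2$. Let $\g^\vee\supset\be^\vee$ be the simple Lie algebra and
Borel subalgebra attached to $\Delta^\vee=\Delta_l\cup2\Delta_s$. The little
adjoint $\g^\vee$-module $\VV$ has nonzero weights $\Delta_l$, each of
multiplicity one. It is the odd part of a simple $\ZZ_2$-graded Lie algebra
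$\g^\vee\oplus\VV$, see \cite[Sect.\,3]{long}. Choose weight vectors
$v_\gamma\in\VV$ and root vectors $e_\eta\in\g^\vee$. For $I\subset\Delta_l^+$,
let $\ah(I)$ be the span of the $v_\gamma$ with $\gamma\in I$.

\begin{thm}
The space $\ah(I)$ is $\be^\vee$-stable and commutative if and only if
$I\in\Ab_l$.
\end{thm}

\begin{proof}
We have $[e_\eta,v_\gamma]\ne0$ exactly when $(\eta,\gamma)<0$. One direction is
$\mathfrak{sl}_2$-theory, and if $(\eta,\gamma)\ge0$ then $\gamma+\eta$ is too
long to be a weight. If $\eta=\gamma+\gamma'\in\Delta^\vee$, then the Killing form
$\kappa$ gives
$\kappa([v_\gamma,v_{\gamma'}],e_{-\eta})
=\kappa(v_\gamma,[v_{\gamma'},e_{-\eta}])\ne0$.
So $\ah(I)$ is commutative exactly when no two elements of $I$ have their sum in
$\Delta^\vee$.

`$\Leftarrow$' Here $I\subset P$. If $\gamma\in I$, $\beta\in\Delta^+$ and
$(\gamma,\beta)<0$, then $\beta$ is long and
$\gamma+\beta^\vee=\gamma+\beta\in I$. Hence $\ah(I)$ is stable. Suppose
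$\gamma,\gamma'\in I$ and $\gamma+\gamma'\in\Delta^\vee$. Since
$(\gamma,\gamma')\ge0$, comparing lengths gives $(\gamma,\gamma')=0$ and
$\gamma+\gamma'=2\mu$ with $\mu$ short. This contradicts Lemma~\ref{P}(ii).

`$\Rightarrow$' Suppose $\gamma\in I$ and $(\gamma,\mu)=-1$ with
$\mu\in\Delta_s^+$. Stability gives $\gamma+2\mu\in I$, and then
$\gamma+(\gamma+2\mu)=(\gamma+\mu)^\vee$ contradicts commutativity. So
$I\subset P$. By stability and Lemma~\ref{P}(iii), $I$ is an ideal, and hence
$I\in\Ab_l$.
\end{proof}

\end{document}
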